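# A short proof of global existence and modified scattering for two-dimensional gravity water waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Alazard and Delort: small, smooth, localized gravity waves on deep water exist for all time and have an explicit asymptotic form, with a logarithmic phase correction. Beyond the classical local theory, the proof uses one energy identity, elementary product estimates, and one estimate for a Fresnel integral.

## 1. Introduction

### 1.1 The theorem

The fluid lies below the graph of $\eta(t,\cdot)$. Let $\psi$ be the trace of the velocity potential, defined modulo constants, and let $G(\eta)$ be the Dirichlet–Neumann operator. The equations are
$$
\eta_t=G(\eta)\psi,\qquad \psi_t+\eta+\frac12\psi_x^2-\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)}=0. \tag{1.1}
$$
Put $\Lambda=|D|^{1/2}$ and $u=\Lambda\psi+i\eta$. Let $\mathcal X^s$ be the usual phase space, defined by
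$$\eta\in H^s,\qquad \Lambda\psi\in H^{s-1/2},\qquad \Lambda(\psi-T_{\mathsf B}\eta)\in H^s .$$
Here $T_{\mathsf B}$ is the paraproduct with the vertical velocity on the surface. This space enters only through the local theory.

**Theorem.** *Let $s\ge105$ be an integer and let $\varepsilon>0$ be small enough. Suppose that the data at $t=1$ belong to $\mathcal X^s$ and satisfy*
$$\|u(1)\|_{H^{104}}+\|x\partial_xu(1)\|_{H^6}\le\varepsilon. \tag{1.2}$$
*Then (1.1) has a unique solution in $C([1,\infty);\mathcal X^s)$. There is a continuous function $\underline\alpha:\mathbb R\to\mathbb C$, bounded uniformly in $\varepsilon$ and vanishing at $0$, such that*
$$
u(t,x)=\frac{\varepsilon}{\sqrt t}\,\underline\alpha\Big(\frac xt\Big)\exp\Big(\frac{it}{4|x/t|}+\frac{i\varepsilon^2}{64}\frac{|\underline\alpha(x/t)|^2}{|x/t|^5}\log t\Big)+O(\varepsilon t^{-\frac12-\kappa}) \tag{1.3}
$$
*uniformly in $t\ge1$, $x$ and $\varepsilon$, with $\kappa=10^{-3}$.*

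This contains the main theorem of [AD]. There $s$ is a sufficiently large integer, and one assumes bounds that give $(x\partial_x)^pu(1)=O(\varepsilon)$ in $H^{s-p-1/2}$ for all $p\le s_1$, where $s_1>s/2$. The cases $p=0,1$ give (1.2) up to a constant, which can be absorbed in $\underline\alpha$. The condition in [AD] on $\psi-T_{\mathsf B}\eta$ is read as a condition on the actual Cauchy data, as the conclusion at $t=1$ requires.

### 1.2 Previous proofs

Wu [Wu2] proved almost global existence. Global existence and modified scattering are due to Ionescu and Pusateri [IP] and, independently, to Alazard and Delort [AD, AD2].

The simplest proof I know is that of Ifrim and Tataru [IT], which rests on the energy and pointwise estimates of Hunter, Ifrim and Tataru [HIT]. It uses modified energies at each order, Coifman–Meyer and BMO estimates, a normal form with many cubic terms, an elliptic–hyperbolic decomposition, and wave packets.

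Wang [Wa] and Ai, Ifrim and Tataru [AIT] weakened the hypotheses, the latter almost optimally, using paradifferential methods. Su and Wang [SW] gave another proof in Wu's coordinates, where they found a local leading nonlinearity.

### 1.3 What is new

The contribution is the proof, and I do not try to lower the regularity. There are three simplifications.

1. **The high-order energy needs no correction terms.** We differentiate with the vector field $X=|Z_\alpha|^{-2}\partial_\alpha$, where $Z$ is the Riemann map. One exact identity, (4.2), shows both that the relevant errors are cubic and that they lose no derivatives. No paradifferential calculus or multilinear singular integral estimate is needed.
2. **There is only one cubic term to analyze.** After a change of variable, the equations reduce to the linear system forced by the single monomial $-R^2\bar Y$; see (5.2). There are no nonresonant cubic terms to remove.
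3. **The dispersive analysis is one lemma.** The substitution $\xi=-\sigma^2$ makes the phase exactly quadratic. One integration by parts then gives the estimate behind both the pointwise bounds and the asymptotic equation.

Several ideas are borrowed.

- The conformal variables and the linearized equations are those of [HIT]. The correction in Proposition 5 is a version of their correction to the linearized energy.
- The coordinate $\beta$ of Section 5 and the indefinite form $\int i\bar qq_\alpha$ come from [Wu2].
- Wu used projections to discard quadratic terms in [Wu3]. In [Wu4] she showed that projected material derivatives of the potential satisfy equations whose projections are cubic. Item 1 is a spatial counterpart of this.
- That one scaling vector field suffices is due to [IP].
- The profile argument follows Hayashi and Naumkin [HN], and the averaging in Proposition 8 is a form of the testing method of [IT].

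### 1.4 What is quoted

Besides textbook harmonic analysis, we use two classical facts, both local in time.

**Local theory.** There is $c_0>0$ such that data in $\mathcal X^s$ with $\|u\|_{W^{4,\infty}}<c_0$ generate a unique local solution, continuous in $\mathcal X^s$. It continues as long as $\|u\|_{W^{4,\infty}}\le c_0/2$ and $\|u\|_{H^{10}}$ stays bounded. See [Wu1, L, ABZ], and [HIT, Theorem 1] for a sharper continuation criterion in conformal variables. The local theory is also taken as known in [AD].

**Conformal parametrization** ([Wu1], [HIT, Appendix A]). For such a solution, the Riemann map from the lower half-plane onto the fluid can be normalized to have boundary value $Z=\alpha+W(t,\alpha)$ with $W\in L^2$. Let $Q(t,\alpha)$ be the boundary value of the complex potential, so that
$$\operatorname{Im}W=\eta(\alpha+\operatorname{Re}W),\qquad \operatorname{Re}Q=\psi(\alpha+\operatorname{Re}W). \tag{1.4}$$
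Then $W$ and $\Lambda Q$ have spectrum in $(-\infty,0]$ and belong to $C_tH^{s-2}\cap C^1_tH^{s-3}$. The system (1.1) expresses the kinematic condition and Bernoulli's law.

## 2. Notation and tools

Write $\partial=\partial_\alpha$, $\|f\|=\|f\|_{L^2}$, $|f|_k=\|f\|_{W^{k,\infty}}$ and $\hat f(\xi)=\int e^{-i\alpha\xi}f\,d\alpha$. Let $P$ be the projection onto negative frequencies, and let $\bar P=1-P$. Call $f$ *holomorphic* if $Pf=f$, and *antiholomorphic* if $Pf=0$. Each class is closed under products.

For pairs, with the second entry taken modulo constants, set
$$\|(w,q)\|_{\mathcal H^k}^2=\|w\|_{H^k}^2+\|\Lambda q\|_{H^k}^2,\qquad \mathcal H=\mathcal H^0 .$$

Summing over dyadic frequencies gives
$$|\partial Pf|_k\lesssim|f|_{k+2},\qquad |\Lambda f|_k\lesssim |f|_{k+1}. \tag{2.1}$$
We also use the standard Moser inequality: for $\tau\ge0$ and $k=\sum k_i$,
$$\Big\|\prod_i\partial^{k_i}f_i\Big\|_{H^\tau}\lesssim\sum_i\|f_i\|_{H^{k+\tau}}\prod_{j\ne i}|f_j|_0 . \tag{2.2}$$

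**Lemma 1.** *If $h$ is holomorphic and $\tau\ge0$, then*
$$\|P[f\bar h]\|_{H^\tau}\le\|f\|_{H^\tau}|h|_0, \tag{2.3}$$
$$\|P[f\bar h]\|_{H^2}\lesssim|f|_4\|h\|_{H^{-1}}. \tag{2.4}$$
*The same bounds hold for $\bar P[fh]$. Moreover, $P[f\bar h]$ depends on $f$ only through $Pf$.*

*Proof.* Multiplication by $\bar h$ can only raise frequencies. This gives the last statement, and also
$$\int_{\xi<-\lambda}|\widehat{f\bar h}|^2\le|h|_0^2\int_{\xi<-\lambda}|\hat f|^2\qquad(\lambda\ge0).$$
Integrate against $d\langle\lambda\rangle^{2\tau}$ and add the case $\lambda=0$ to get (2.3).

Now split $f$ into inhomogeneous dyadic pieces $f_\lambda$, $\lambda\ge1$. In $P[f_\lambda\bar h]$, both the output and the contributing part of $h$ have frequencies $O(\lambda)$. So its $H^2$ norm is $\lesssim\lambda^3|f_\lambda|_0\|h\|_{H^{-1}}$. Summing gives (2.4). Conjugation gives the bounds for $\bar P$. ∎

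## 3. The equations

Put
$$R=\frac{Q_\alpha}{Z_\alpha},\qquad Y=\frac{W_\alpha}{Z_\alpha},\qquad J=|Z_\alpha|^2,\qquad c=\frac1J=|1-Y|^2,\qquad X=c\,\partial,$$
$$y=XW=(1-\bar Y)Y,\qquad \rho=XQ=(1-\bar Y)R .$$
The functions $R$ and $Y$ are holomorphic, and $\bar R$ is the fluid velocity on the surface. We also need the antiholomorphic functions
$$\mu=\bar P|R|^2,\qquad \nu=\bar P[\bar RY-R\bar Y].$$

The kinematic condition says that $D_tZ=\bar R$, where $D_t=\partial_t+b\partial$ and $b$ is real. Divide by $Z_\alpha$ and apply $\bar P$. This gives $\bar Pb=\bar P\bar\rho$, so
$$b=2\operatorname{Re}P\rho=\bar R+\rho-\nu. \tag{3.1}$$

Bernoulli's law says that $\operatorname{Re}(D_tQ-iW-\mu)=0$. The function in parentheses is holomorphic, because $D_tQ-|R|^2=Q_t-RW_t$. Hence it vanishes. The equations are therefore
$$D_tW+XQ=\nu,\qquad D_tQ-iW=\mu. \tag{3.2}$$

Define the real functions
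$$a=2\operatorname{Im}P[R\bar R_\alpha],\qquad M=2\operatorname{Re}\big((1-\bar Y)R_\alpha\big)-b_\alpha .$$
Differentiating $\mu$ and (3.1) gives
$$\mu_\alpha=R\bar R_\alpha-ia,\qquad M=R\bar Y_\alpha-Y\bar R_\alpha+\nu_\alpha=2\operatorname{Re}P[R\bar Y_\alpha-Y\bar R_\alpha]. \tag{3.3}$$
From $D_tZ_\alpha=\bar R_\alpha-b_\alpha Z_\alpha$ and $\partial D_tQ=Z_\alpha D_tR+R\bar R_\alpha$ we obtain
$$J_t+(bJ)_\alpha=MJ,\qquad [D_t,X]=-MX, \tag{3.4}$$
$$D_tY+XR=(1-Y)M,\qquad D_tR=i(1+a)Y-ia. \tag{3.5}$$

All the long-time energy estimates concern the operator
$$\mathcal L(w,q)=\big(D_tw+Xq,\ D_tq-i(1+a)w\big).$$
Write $\mathcal L=\mathcal L_0+\mathcal K$, where
$$\mathcal L_0(w,q)=(w_t+q_\alpha,\ q_t-iw),\qquad \mathcal K(w,q)=\big(bw_\alpha+(c-1)q_\alpha,\ bq_\alpha-iaw\big).$$
Since $\mathcal L_0$ commutes with $P$,
$$\bar P\mathcal LP=\bar P\mathcal KP,\qquad P\mathcal L\bar P=P\mathcal K\bar P. \tag{3.6}$$
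Lemma 1 applies to both right sides.

### The bootstrap

Fix $m=100$ and $\delta=10^{-4}$, and put
$$N(t)=\|W\|_{H^{m+1}}+\|\Lambda Q\|+\|R\|_{H^{m+1/2}},\qquad B(t)=(\varepsilon/t)^{1/2}.$$
The appendix checks that $N(1)\lesssim\varepsilon$. Until Section 6 we work on an interval $[1,T_*]$ on which
$$|W|_7+|R|_6\le B,\qquad N\le t^{1/4},\qquad |u|_4\le c_0/2. \tag{3.7}$$
Implicit constants do not depend on $\varepsilon$ or $T_*$.

**Lemma 2.** *We have*
$$|(Y,c-1,y,\rho,Q_\alpha)|_6+|(b,Py,P\rho)|_5\lesssim B,$$
$$|(a,M,\nu_\alpha,\partial\bar Py,\partial\bar P\rho,\ Y_t+R_\alpha,\ R_t-iY)|_4+|D_ta|_0\lesssim B^2,$$
$$\|(Y,c-1,y,Q_\alpha)\|_{H^m}+\|b\|_{H^{m+1/2}}\lesssim N,\qquad \|(\mu,\nu,M)\|_{H^m}+\|a\|_{H^{m+1/2}}\lesssim BN.$$

*Proof.* The bounds for $Y,c-1,y,\rho,Q_\alpha$, and the Sobolev bounds for $\mu,\nu$, follow from (3.7) and (2.2). The Sobolev bounds for $b,a,M$ follow by applying (2.3) to their expressions in terms of $P$.

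Let $f$ be one of $|R|^2,|Y|^2,R\bar Y,\bar RY$. By (2.1), $|\partial Pf|_4\lesssim B^2$. Since $|h|_0^3\le3\|h\|^2|h_\alpha|_0$ and $BN^2\le1$, we also have
$$|Pf|_0^3\lesssim(BN)^2B^2\le B^3 .$$
The same holds for $\bar Pf$. This gives the pointwise bounds for $b$, $\mu_\alpha$, $\nu_\alpha$ and the projections of $y,\rho$.

The bounds for $a,M$ then follow from (3.3), and those for $Y_t+R_\alpha$ and $R_t-iY$ from (3.5). For $D_ta$, differentiate $a=i(\partial\bar P|R|^2-R\bar R_\alpha)$ in $t$ and use (2.1). ∎

## 4. Energy estimates

For a pair $U=(w,q)$, not necessarily holomorphic, define
$$E(U)=\int(1+a)J|w|^2+i\bar qq_\alpha\,d\alpha,\qquad\text{where}\quad\int i\bar qq_\alpha=\|\Lambda Pq\|^2-\|\Lambda\bar Pq\|^2 .$$

**Lemma 3.** *Let $U(t)$ be bounded in $\mathcal H^1$ and Lipschitz in $\mathcal H$. Suppose that, for some $K(t)$,*
$$\|U\|_{\mathcal H}\lesssim K,\qquad \|\bar PU\|_{\mathcal H}+\|\mathcal LU\|_{\mathcal H}\lesssim BK,\qquad \|P\mathcal LU\|_{\mathcal H}\lesssim B^2K. \tag{4.1}$$
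*Then $E(U)=\|U\|_{\mathcal H}^2+O(BK^2)$, and $|\frac d{dt}E(U)|\lesssim B^2K^2$ almost everywhere.*

*Proof.* The first claim is immediate. Let $\mathcal LU=(f_1,f_2)$. Since $b$ is real,
$$\frac d{dt}\int i\bar qq_\alpha=2\operatorname{Re}\int i\,\overline{D_tq}\,q_\alpha .$$
Use (3.4) to differentiate the other part of $E$. The two terms $\pm2\operatorname{Re}\int(1+a)\bar wq_\alpha$ cancel, leaving
$$\frac{dE}{dt}=\int J\big(D_ta+(1+a)M\big)|w|^2+2\operatorname{Re}\int(1+a)J\bar wf_1+i\bar f_2q_\alpha .$$
The first integral is $O(B^2K^2)$. In the second we may replace $(1+a)J$ by $1$ at the same cost. By orthogonality, what remains is bounded by a constant times
$$\|PU\|_{\mathcal H}\|P\mathcal LU\|_{\mathcal H}+\|\bar PU\|_{\mathcal H}\|\bar P\mathcal LU\|_{\mathcal H}\lesssim B^2K^2. \qquad ∎$$

### 4.1 High derivatives

**Proposition 4.** $N(t)\lesssim\varepsilon t^\delta$.

*Proof.* We verify (4.1), with $K=N$, for two pairs.

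*No derivatives.* By (3.2), $\mathcal L(W,Q)=(\nu,\mu-iaW)$. Since $P\mu=P\nu=0$, the pair $(W,Q)$ satisfies (4.1).

*One derivative.* Apply $X$ to (3.2) and use (3.4):
$$\mathcal L(y,\rho)=(c\nu_\alpha-My,\ c\mu_\alpha-M\rho-iay).$$
In the second entry substitute $c\mu_\alpha=(1-\bar Y)\mu_\alpha-y(R\bar R_\alpha-ia)$ and the first formula for $M$ in (3.3). Since $yR=\rho Y$, we obtain the key identity
$$\boxed{\ \mathcal L(y,\rho)=\Big(c\nu_\alpha-My,\ \ (1-\bar Y)\big(\mu_\alpha-R\nu_\alpha-R^2\bar Y_\alpha\big)\Big).\ } \tag{4.2}$$

The projection $P$ removes $\nu_\alpha$ and $(1-\bar Y)\mu_\alpha$, and all other terms are at least cubic. In the second entry every factor except $R$ is antiholomorphic. So (2.3) places all derivatives on $R$, which has the extra half derivative that we need. With $\mathcal Z=H^m\times H^{m+1/2}$, estimates (2.2), (2.3) and Lemma 2 give
$$\|P\mathcal L(y,\rho)\|_{\mathcal Z}\lesssim B^2N .$$

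Let $U_1=P(y,\rho)$. By (3.6),
$$P\mathcal LU_1=P\mathcal L(y,\rho)-P\mathcal K\bar P(y,\rho),\qquad \bar P\mathcal LU_1=\bar P\mathcal KU_1 .$$
Apply (2.3) to the terms containing $\mathcal K$. We obtain
$$\|P\mathcal LU_1\|_{\mathcal Z}\lesssim B^2N,\qquad \|\mathcal LU_1\|_{\mathcal Z}\lesssim BN,\qquad |\partial\mathcal LU_1|_0\lesssim B^2. \tag{4.3}$$
The last bound follows from (2.1), because each term is a projection of a function that is $O(B^2)$ in $W^{2,\infty}$. We also have
$$U_1-(W_\alpha,R)=P\big((c-1)W_\alpha,\,-R\bar Y\big)=O_{\mathcal Z}(BN).$$

*Further derivatives.* Consider the expressions
$$(X^m-\partial^m)f,\qquad [D_t,X^m]f=-\sum_{j=0}^{m-1}X^j(MX^{m-j}f),\qquad [X^m,a]f .$$
Each is a sum of products carrying $m-1$ derivatives in total. The factors are respectively $(c-1,f_\alpha)$, $(M,f_\alpha)$ and $(a_\alpha,f)$, possibly with further copies of $c-1$. Thus (2.2), with $\tau=0$ and $\tau=\frac12$, gives
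$$\|(X^m-\partial^m)F\|_{\mathcal H}\lesssim B\|F\|_{\mathcal Z}+N|F_\alpha|_0\quad\text{for any pair }F,$$
$$\|[D_t,X^m]U_1\|_{\mathcal H}+\|[X^m,a]Py\|_{H^{1/2}}\lesssim B^2N .$$
Using (4.3), we conclude that
$$X^mU_1=\partial^m(W_\alpha,R)+O_{\mathcal H}(BN),\qquad \mathcal LX^mU_1=\partial^m\mathcal LU_1+O_{\mathcal H}(B^2N).$$
So $X^mU_1$ satisfies (4.1).

*Conclusion.* Let $E_*=E(W,Q)+E(X^mU_1)$. Then
$$E_*=\|(W,Q)\|_{\mathcal H}^2+\|\partial^m(W_\alpha,R)\|_{\mathcal H}^2+O(BN^2)\approx N^2,$$
where the low frequencies of $R$ are controlled by $\|R-Q_\alpha\|\lesssim BN$. Lemma 3 gives $E_*'\lesssim\varepsilon t^{-1}E_*$. Hence $N\lesssim\varepsilon t^{C\varepsilon}\le\varepsilon t^\delta$. ∎

### 4.2 The scaling field

Let $S=t\partial_t+2\alpha\partial_\alpha$, and set
$$w=(S-2)W,\qquad p=w/Z_\alpha,\qquad r=(S-3)Q-Rw. \tag{4.4}$$
These functions are holomorphic. The appendix shows that $(p,r)$ has the regularity required in Lemma 3, and that it is $O(\varepsilon)$ in $\mathcal H$ at $t=1$.

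**Proposition 5.** $\|(p,r)\|_{\mathcal H}\lesssim\varepsilon t^\delta$.

*Proof.* The two boundary conditions can be written
$$\operatorname{Im}(Z_t\bar Z_\alpha+Q_\alpha)=0,\qquad \operatorname{Re}(Q_t-RZ_t)+\tfrac12|R|^2+\operatorname{Im}Z=0 .$$
They are invariant under $(Z,Q)\mapsto(\lambda^{-2}Z,\lambda^{-3}Q)(\lambda t,\lambda^2\alpha)$. Differentiate at $\lambda=1$. The variations of $Z$, $Q$ and $R$ are $w$, $r+Rw$ and $(r_\alpha+R_\alpha w)/Z_\alpha$. Using $Z_t=\bar R-bZ_\alpha$, we find
$$\partial_t\operatorname{Im}(w\bar Z_\alpha)+\partial\operatorname{Im}(bw\bar Z_\alpha+r)=0,\qquad \operatorname{Re}(D_tr+wD_tR)+\operatorname{Im}w=0 .$$
By (3.5), this says that $n=J\operatorname{Im}p$ and $\omega=\operatorname{Re}r$ solve
$$n_t+(bn)_\alpha=|D|\omega,\qquad D_t\omega+(1+a)c\,n=0. \tag{4.5}$$

Write $\mathcal L(p,r)=(f_1,f_2)$ and $K=\|(p,r)\|_{\mathcal H}$. By (3.4), system (4.5) means that $f_1+Mp$ is real and $f_2$ is imaginary. So the holomorphic parts of these functions are determined by their antiholomorphic parts, which are given by (3.6). Explicitly,
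$$Pf_1=P[b\bar p_\alpha+(c-1)\bar r_\alpha+M(\bar p-p)],\qquad Pf_2=-P[b\bar r_\alpha+ia\bar p].$$
By the last statement of Lemma 1, we may replace $b$ by $R-R\bar Y$ and $c-1$ by $-Y+|Y|^2$ here. Then (2.4) gives
$$P\mathcal L(p,r)=\big(P[R\bar p_\alpha-Y\bar r_\alpha],\ -P[R\bar r_\alpha]\big)+O_{\mathcal H}(B^2K). \tag{4.6}$$
In particular $\|f_1\|\lesssim BK$, by (3.6) and (2.4). Hence $\|p_t+r_\alpha\|_{H^{-1}}\lesssim BK$.

Let $V=(P[Y\bar p],P[R\bar p])$. By (2.4), $\|V\|_{H^2}\lesssim BK$, so $\mathcal KV=O_{\mathcal H}(B^2K)$. Moreover,
$$\mathcal L_0V=\big(P[(Y_t+R_\alpha)\bar p+Y\bar p_t+R\bar p_\alpha],\ P[(R_t-iY)\bar p+R\bar p_t]\big).$$
By Lemma 2 and (2.4), $\mathcal LV$ is therefore also given by the right side of (4.6).

The pair $U=(p,r)-V$ is holomorphic, and $P\mathcal LU=O_{\mathcal H}(B^2K)$. Also $\bar P\mathcal LU=\bar P\mathcal KU=O_{\mathcal H}(BK)$ by (2.4). Lemma 3 gives $E(U)\approx K^2$ and $E(U)'\lesssim\varepsilon t^{-1}E(U)$, which proves the claim. ∎

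## 5. Decay

### 5.1 Reduction to one cubic term

Let $\beta=\alpha+2\operatorname{Re}W$ and $f^\sharp=f\circ\beta^{-1}$. The map $f\mapsto f^\sharp$ is bounded on $L^2$, $\dot H^{1/2}$ and $W^{5,\infty}$. Furthermore,
$$\|f^\sharp-f\|\lesssim B\|f_\alpha\|,\qquad |f^\sharp-f|_5\lesssim B|f_\alpha|_5,\qquad \|\partial f^\sharp\|_{H^m}\lesssim\|f_\alpha\|_{H^m}+N|f_\alpha|_0. \tag{5.1}$$
The first two bounds follow from $f^\sharp-f=(f-f\circ\beta)^\sharp$ and the fundamental theorem of calculus. The third follows from the chain rule and (2.2). The same estimates hold for the change of variable $\alpha+\operatorname{Re}W$.

Direct computation, using (3.1), gives
$$D_t\beta=R\bar Y+\nu,\qquad X\beta=1-|Y|^2 .$$
Apply the chain rule to (3.2). Two terms cancel because $|Y|^2Q_\alpha=R\bar YW_\alpha$, and we get
$$\mathcal L_0(W^\sharp,Q^\sharp)=\Big(\nu-\frac{\nu W_\alpha}{\beta_\alpha},\ \ \mu-\frac{(R\bar Y+\nu)Q_\alpha}{\beta_\alpha}\Big)^\sharp .$$
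Remove the $\sharp$ on the right by (5.1), and use $P\mu=P\nu=0$:
$$P\mathcal L_0(W^\sharp,Q^\sharp)=\big(0,\,-P[R^2\bar Y]\big)+O_{L^2}\big(B\|\nu\|_{H^1}+B\|\mu_\alpha\|+B^3N\big). \tag{5.2}$$
In particular, the left side is $O_{L^2}(B^2N)$.

### 5.2 The profile

For a pair $F=(f_1,f_2)$ and $\sigma\in\mathbb R\setminus\{0\}$, define
$$\Pi F(\sigma)=\frac{|\sigma|}{2\pi}e^{-it\sigma}(\hat f_1+\sigma\hat f_2)(-\sigma^2).$$
This depends only on $PF$. For functions of $\sigma$, put
$$If(\alpha)=\int e^{i(t\sigma-\alpha\sigma^2)}f(\sigma)\,d\sigma,\qquad \langle f,h\rangle_*=\int f\bar h\,\frac{d\sigma}{|\sigma|},$$
and let $\|\cdot\|_*$ be the corresponding norm. The substitution $\xi=-\sigma^2$ gives $2\pi\|\Pi F\|_*^2=\|PF\|_{\mathcal H}^2$ and
$$\|\langle\sigma\rangle^{-1}\Pi F\|_*\lesssim\|f_1\|+\min(\|f_2\|,\|\Lambda f_2\|).$$

The profile of the solution is $g=\Pi(W^\sharp,Q^\sharp)$. Fourier inversion and differentiation give
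$$PW^\sharp=Ig,\qquad \partial PQ^\sharp=I(-i\sigma g),\qquad \Lambda PQ^\sharp=I(g\operatorname{sgn}\sigma), \tag{5.3}$$
$$g_t=\Pi\mathcal L_0(W^\sharp,Q^\sharp),\qquad tg_t-\sigma g_\sigma-3g=\Pi\big((S-2)W^\sharp,(S-3)Q^\sharp\big).$$
Since $(S-2)\beta=2\operatorname{Re}w$, the last pair equals
$$\Big(w-2\operatorname{Re}w\,\frac{W_\alpha}{\beta_\alpha},\ \ r+Rw-2\operatorname{Re}w\,\frac{Q_\alpha}{\beta_\alpha}\Big)^\sharp .$$
Here $r$ is controlled in $\dot H^{1/2}$ and every other term in $L^2$. So Propositions 4 and 5, with (5.1) and (5.2), give
$$\|\langle\sigma\rangle^{2m}g\|_*+\|\langle\sigma\rangle^{-1}\sigma g_\sigma\|_*\lesssim\varepsilon t^\delta. \tag{5.4}$$
Integrating the derivative of $\langle\sigma\rangle^{2m-2}|g|^2$, we deduce
$$|g|\lesssim\varepsilon t^\delta\langle\sigma\rangle^{1-m}. \tag{5.5}$$

### 5.3 A Fresnel integral

The stationary phase approximation to $If$ is
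$$I_0f(\alpha)=\sqrt{\frac{\pi}{i\alpha}}\;e^{it^2/4\alpha}f\Big(\frac t{2\alpha}\Big),$$
with the principal square root. A change of variable shows that
$$\int I_0f\;\overline{I_0h}\,d\alpha=\pi\langle f,h\rangle_* . \tag{5.6}$$

**Lemma 6.** *Let $t,L\ge1$, and let $f\in H^1$ be supported in $\Sigma=\{t^{-1}\le|\sigma|\le2L\}$. Then*
$$|If-I_0f|_0\lesssim t^{-3/4}L^{1/4}\|\sigma f'\|_* .$$

*Proof.* Fix $\alpha\ne0$. On each side of $\sigma=t/2\alpha$, let $\Phi$ be the primitive of $e^{i(t\sigma-\alpha\sigma^2)}$ that vanishes at infinity. Its jump is minus the full Fresnel integral, so
$$If-I_0f=-\int\Phi f'\,d\sigma .$$
The usual bound for Fresnel tails is $|\Phi|^2\lesssim(|\alpha|+(t-2\alpha\sigma)^2)^{-1}$. By Cauchy–Schwarz, it suffices to prove
$$\int_\Sigma|\Phi|^2\frac{d\sigma}{|\sigma|}\lesssim t^{-3/2}L^{1/2}.$$
The region $|t-2\alpha\sigma|\ge t/2$ contributes $O(t^{-2}\log(2tL))$. In the remaining region $|\sigma|\approx t/|\alpha|$, which forces $|\alpha|\gtrsim t/L$. Its contribution is $\lesssim(|\alpha|/t)|\alpha|^{-3/2}\lesssim t^{-3/2}L^{1/2}$. ∎

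From now on, in functions of $(t,\alpha)$ the letter $\sigma$ stands for $t/2\alpha$. Set
$$\gamma(t,\sigma)=\sqrt{2\pi\sigma/i}\;g(t,\sigma),\qquad A=I_0g=t^{-1/2}e^{it^2/4\alpha}\gamma(t,\sigma).$$

**Lemma 7.** *With errors $O(\varepsilon t^{-5/8})$ in $L^\infty$, we have*
$$\Lambda Q\simeq A\operatorname{sgn}\sigma,\qquad \partial^kW\simeq(-i\sigma^2)^kA\quad(k\le7),$$
$$\partial^kR\simeq-i\sigma(-i\sigma^2)^kA,\qquad \partial^kY\simeq(-i\sigma^2)^{k+1}A\quad(k\le6).$$

*Proof.* Let $f=g\operatorname{sgn}\sigma$ or $f=\sigma^jg$ with $0\le j\le14$. Take $L=t^{1/128}$ and
$$\zeta(\sigma)=\zeta_0(\sigma/L)(1-\zeta_0(t\sigma)),$$
where $\zeta_0\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. Apply Lemma 6 and (5.4) to $\zeta f$. Bound $I((1-\zeta)f)$ and $I_0((1-\zeta)f)$ directly by (5.5). This gives
$$|If-I_0f|_0\lesssim\varepsilon t^\delta\big(t^{-3/4}L^{61/4}+t^{-1}+L^{16-m}\big)\lesssim\varepsilon t^{-5/8}.$$
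By (5.3), we obtain the corresponding formulas for $PW^\sharp$, $PQ^\sharp$ and their derivatives.

Next, $W-PW^\sharp$ and $Q-PQ^\sharp$ have the form $Ph$, with $h=W-W^\sharp$ or $h=Q-Q^\sharp$. By (5.1), $|h|_0\lesssim\varepsilon/t$ and $\|h\|_{H^m}\lesssim\varepsilon t^\delta$. By Bernstein's inequality, the part of $Ph$ at frequency $\lambda\in2^{\mathbb Z}$ is bounded by a constant times
$$\varepsilon\min\big(t^{-1},\,t^\delta\lambda^{1/2}\langle\lambda\rangle^{-m}\big)\le\varepsilon t^{-5/8}\lambda^{1/8}\langle\lambda\rangle^{-m/4}.$$
Hence $|Ph|_7+|\Lambda Ph|_0\lesssim\varepsilon t^{-5/8}$. Finally, $|R-Q_\alpha|_6+|Y-W_\alpha|_6\lesssim B^2=\varepsilon/t$. ∎

### 5.4 The asymptotic equation

The functions $R,Y,R_\alpha,Y_\alpha$ and their approximations in Lemma 7 are $O(\varepsilon t^\delta)$ in $L^2$ and $O(\varepsilon t^{\delta-1/2})$ in $L^\infty$. This follows from Proposition 4, (5.4)–(5.6) and Lemma 7. So in a product we may replace each factor by its approximation. The $L^2$ error is $O(\varepsilon^2t^{-5/8+\delta})$ for two factors and $O(\varepsilon^3t^{-9/8+2\delta})$ for three.

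Under this replacement, $R\bar Y$ and $\bar RY$ both become $\sigma^3|A|^2$. The derivatives $\partial(R\bar Y)$ and $\partial|R|^2$, expanded by the Leibniz rule, become zero. Therefore
$$\|\nu\|_{H^1}+\|\mu_\alpha\|\lesssim\varepsilon^2t^{-5/8+\delta}.$$
The cubic term $-R^2\bar Y$ becomes
$$i\sigma^4|A|^2A=I_0(2i\Omega g/\sigma),\qquad\text{where}\quad\Omega(t,\sigma)=\frac{\sigma^5|\gamma|^2}{2t}\ \text{ is real.}$$
Thus (5.2) gives
$$\big\|\langle\sigma\rangle^{-1}\big[g_t-\Pi\big(0,I_0(2i\Omega g/\sigma)\big)\big]\big\|_*\lesssim\varepsilon t^{-9/8+2\delta}. \tag{5.7}$$

**Proposition 8.** *Let $\Theta(t,\sigma)=\int_1^t\Omega(\tau,\sigma)\,d\tau$. For $1\le T\le t\le\min(2T,T_*)$ and all $\sigma\neq0$,*
$$\langle\sigma\rangle^{14}\big|(e^{-i\Theta}\gamma)(t,\sigma)-(e^{-i\Theta}\gamma)(T,\sigma)\big|\lesssim\varepsilon T^{-\kappa}.$$

*Proof.* Let $\theta=1/400$ and fix $\sigma_0\ne0$. If $|\sigma_0|\notin[T^{-\theta},T^\theta]$, then (5.5) bounds each term by $C\varepsilon T^{\delta-\theta/2}\le C\varepsilon T^{-\kappa}$.

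Otherwise choose a smooth bump $\chi\ge0$, supported where $1\le\sigma/\sigma_0\le1+T^{-1/8}$, such that
$$\int\chi\,\frac{d\sigma}{|\sigma|}=1,\qquad \|\chi\|_*\lesssim T^{1/16},\qquad \|\sigma\chi'\|_*\lesssim T^{3/16}.$$
By (5.7) and the definition of $\Pi$,
$$\frac d{dt}\langle g,\chi\rangle_*=\frac1{2\pi}\int I_0(2i\Omega g/\sigma)\,\overline{I(\sigma\chi)}\,d\alpha+O\big(\varepsilon T^{-17/16+\theta+2\delta}\big).$$
By Lemma 6, replacing $I(\sigma\chi)$ by $I_0(\sigma\chi)$ costs at most a constant times
$$\|\sigma^4A^3\|_{L^1}\,T^{-3/4+\theta/4}\,T^{\theta+3/16}\lesssim\varepsilon T^{-17/16+2\theta+3\delta}.$$
After this replacement, (5.6) turns the main term into exactly $\langle i\Omega g,\chi\rangle_*$.

By (5.4) and (5.5), both $g$ and $t\Omega g$ vary by $O(\varepsilon T^{-1/16+\theta+3\delta})$ on the support of $\chi$. Integrating in time, we obtain at $\sigma=\sigma_0$
$$g(t)=g(T)+\int_T^ti\Omega g\,d\tau+\mathcal E(t),\qquad |\mathcal E|\lesssim\varepsilon T^{-1/16+2\theta+3\delta}.$$
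It follows that
$$\partial_t\big[e^{-i\Theta}(g-\mathcal E)\big]=i\Omega e^{-i\Theta}\mathcal E .$$
Since $\int_T^t|\Omega|\,d\tau\lesssim T^{2\delta}$, the increment of $e^{-i\Theta}g$ is $O(\varepsilon T^{-1/16+2\theta+5\delta})$. Multiply by $\langle\sigma_0\rangle^{14}|\sigma_0|^{1/2}\lesssim T^{15\theta}$, and note that $-\frac1{16}+17\theta+5\delta<-\kappa$. ∎

## 6. Proof of the theorem

**Global existence.** Sum Proposition 8 over dyadic $T$, starting from (5.5) at $t=1$. This gives $\langle\sigma\rangle^{14}|\gamma|\lesssim\varepsilon$. Lemma 7 then yields
$$|W|_7+|R|_6+|\Lambda Q|_0\lesssim\varepsilon t^{-1/2}.$$
Apply (5.1) to the change of variable in (1.4), and use (2.1). We get $\|u\|_{H^{10}}\lesssim N$ and
$$|u-\operatorname{Re}\Lambda Q-i\operatorname{Im}W|_4\lesssim B^2=\varepsilon/t, \tag{6.1}$$
where all functions are evaluated at the same point. Since $|\Lambda Q_\alpha|_3\lesssim|Q_\alpha|_4$, it follows that $|u|_4\lesssim\varepsilon t^{-1/2}$.

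Together with Proposition 4, this strictly improves all three bounds in (3.7) when $\varepsilon$ is small. They also hold strictly at $t=1$. By continuity and the local theory, the solution is global, unique and continuous in $\mathcal X^s$. All the estimates above hold for $t\ge1$.

**Asymptotics.** By Proposition 8, $e^{-i\Theta}\gamma$ converges to a limit $\gamma_1$, with error $O(\varepsilon t^{-\kappa}\langle\sigma\rangle^{-14})$. The convergence is uniform. So $\gamma_1$ is continuous for $\sigma\ne0$ and, by (5.5), tends to zero as $\sigma\to0$ and as $|\sigma|\to\infty$.

We also have $\sigma^5(|\gamma|^2-|\gamma_1|^2)=O(\varepsilon^2t^{-\kappa})$. Hence
$$\Theta=\tfrac12\sigma^5|\gamma_1|^2\log t+\Theta_\infty(\sigma)+O(\varepsilon^2t^{-\kappa}),$$
with $\Theta_\infty$ real and continuous for $\sigma\neq0$. Setting $\gamma_\infty=e^{i\Theta_\infty}\gamma_1$, we obtain
$$\gamma=\gamma_\infty\exp\big(\tfrac i2\sigma^5|\gamma_\infty|^2\log t\big)+O(\varepsilon t^{-\kappa}).$$

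By (6.1) and Lemma 7, up to an error $O(\varepsilon t^{-5/8})$, the function $u(t,x)$ equals $A(t,x)$ for $x>0$ and $-\overline{A(t,x)}$ for $x<0$. Define $\underline\alpha(0)=0$ and
$$\varepsilon\underline\alpha(v)=\gamma_\infty\Big(\frac1{2v}\Big)\quad(v>0),\qquad \varepsilon\underline\alpha(v)=-\overline{\gamma_\infty\Big(\frac1{2v}\Big)}\quad(v<0).$$
This function is continuous on $\mathbb R$ and bounded uniformly in $\varepsilon$. For $v=x/t$ and $\sigma=1/(2v)$,
$$\frac{t^2}{4|x|}=\frac t{4|v|},\qquad \frac12|\sigma|^5=\frac1{64|v|^5}.$$
This proves (1.3) for $x\ne0$. The case $x=0$ follows by continuity. ∎

## Appendix. The initial data and the weight

We check the two routine facts used above. By (4.4),
$$w=tW_t+2\alpha W_\alpha-2W,\qquad r=t(Q_t-RW_t)+2\alpha R-3Q+2RW. \tag{A.1}$$
Note also that $\alpha R=\alpha Q_\alpha-R\,\alpha W_\alpha$.

**(i) At $t=1$ we have $N+\|(p,r)\|_{\mathcal H}\lesssim\varepsilon$.**

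Let $v=\operatorname{Im}W$. Then $\operatorname{Re}W=\mathsf Hv$, where $\mathsf Hv=\operatorname{Re}(2iPv)$ is a Hilbert transform. By (1.4), $v$ is a fixed point of
$$v\mapsto\eta(\alpha+\mathsf Hv).$$
This map contracts $L^2$ distances, so its fixed point is unique. It is also a contraction on a ball of radius $C\varepsilon$ in $H^k$, for $k=6$ and $k=103$, because $\|\eta\|_{H^{k+1}}\le\varepsilon$.

Together with $Q=2P[\psi(\alpha+\operatorname{Re}W)]$, this gives $\|(W,Q)\|_{\mathcal H^{102}}\lesssim\varepsilon$. Hence $N(1)\lesssim\varepsilon$. For two sets of data of size $O(\varepsilon)$ in $H^{104}$, it also gives
$$\|(W-\tilde W,Q-\tilde Q)\|_{\mathcal H^5}\lesssim\|u-\tilde u\|_{H^6}.$$
Apply this with $(\tilde\eta,\tilde\psi)=(\lambda^{-1}\eta,\psi)(\lambda x)$, which corresponds to $(\tilde W,\tilde Q)=(\lambda^{-1}W,Q)(\lambda\alpha)$. Divide by $|\lambda-1|$ and let $\lambda\to1$. By (1.2),
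$$\|\alpha\partial(W,Q)(1)\|_{\mathcal H^5}\lesssim\varepsilon. \tag{A.2}$$
Now (A.1) and (3.2) give the bound for $(p,r)$.

**(ii) On $[1,T_*]$, the pair $(p,r)$ is bounded in $\mathcal H^2$ and Lipschitz in $\mathcal H$.**

Here constants may depend on $T_*$. Consider (4.5) with a forcing term $F$ and zero data. Differentiate the energy
$$\int(1+a)c\,n^2+|\Lambda\omega|^2+\omega^2,$$
and the same energy for the first two derivatives of $(n,\omega)$. The leading cross terms cancel. The term $\int b\,\omega_\alpha|D|\omega=2\operatorname{Re}\int ib(P\omega_\alpha)^2$ is controlled by (2.4). Gronwall's inequality gives
$$\sup_t\|(n,\omega)\|_{H^2\times H^{5/2}}\lesssim\sup_t\|F\|_{H^3}. \tag{A.3}$$

By (3.5), the pair $(\operatorname{Im}W_\alpha,\operatorname{Re}R)=(J\operatorname{Im}Y,\operatorname{Re}R)$ solves (4.5). Let $\Delta$ be this pair minus its value at $t=1$. Then $\Delta$ has zero data, and its forcing $F$ satisfies $\langle\alpha\rangle F\in L^\infty H^3$ by (A.2).

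Multiply $\Delta$ by the bounded weight $\chi_j=j\sin(\alpha/j)$. We have $|\chi_j|\le|\alpha|$, and the derivatives of $\chi_j$ are bounded uniformly in $j$. The commutators $[|D|,\chi_j]$ are uniformly bounded on $H^3$, because $|\xi|$ is Lipschitz. So (A.3) bounds $\chi_j\Delta$ uniformly in $j$. Letting $j\to\infty$ gives $\alpha\Delta\in L^\infty(H^2\times H^{5/2})$.

Since $\alpha W_\alpha$ and $\alpha R$ have spectrum in $(-\infty,0]$, this and (A.2) give $\alpha(W_\alpha,R)\in L^\infty\mathcal H^2$. By (A.1), $(p,r)\in L^\infty\mathcal H^2$. Finally, $(p,r)=(2iP[cn],2P\omega)$, so (4.5) gives the Lipschitz bound in time. ∎
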